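# Sharp rates and correct topology for the variational approximation of the cut locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Générau, Oudet and Velichkov approximate the cut locus of a point in a closed Riemannian $n$-manifold by the elastic sets $E_m$ of a gradient-constrained problem. They approximate the $\lambda$-cut locus by subsets $E_{m,\lambda}$. Their theorem gives no rate and has a loss in $\lambda$. We prove the optimal rate $2n/m+O(m^{-3})$ for $E_m$. For all $\lambda$ below a threshold independent of $m$, we remove the loss, give a rate, and show that $E_{m,\lambda}$ is a smooth domain with the homotopy type of the cut locus. The main step is that the free boundary is a smooth radial graph, Lipschitz and semiconcave uniformly in $m$. As a consequence, the cut time is semiconcave on every smooth closed Riemannian manifold.

## 1. Introduction

Let $(M,g)$ be a smooth, connected, compact Riemannian manifold without boundary, of dimension $n\ge2$. Fix $b\in M$, put $d=\operatorname{dist}(b,\cdot)$, and let $\mathrm{Cut}$ be the cut locus of $b$. For $\theta$ in the unit sphere $\mathbb S\subset T_bM$, write $\gamma_\theta(t)=\exp_b(t\theta)$ and let $\tau(\theta)$ be the cut time of $\gamma_\theta$.

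Let $u_m$ be the minimizer of
$$\int_M\big(|\nabla u|^2-mu\big)\qquad\text{subject to}\qquad |\nabla u|\le1,\quad u(b)=0 .$$
For $\lambda>0$, define the following subsets of $M\setminus\{b\}$:
$$E_m=\{|\nabla u_m|<1\},\qquad E_{m,\lambda}=\{F_m\ge\lambda^2\},\qquad \mathrm{Cut}^\lambda=\{F\ge\lambda^2\},$$
where
$$F_m=u_m^2\,(1-|\nabla u_m|^2),\qquad F=d^2\,(1-|\nabla d|^2).$$
Here $|\nabla d|=\max\{0,\max_{|v|=1}\partial_v^+d\}$ is the norm of the generalized gradient. We write $d_H$ for the Hausdorff distance and $\mathcal N_r(A)$ for the closed $r$-neighbourhood of $A$.

### Previous results

The main theorem of Générau, Oudet and Velichkov [GOV1, Theorem 1.1] says that, as $m\to\infty$, one has $d_H(E_m,\mathrm{Cut})\to0$ and, for fixed $\lambda,\varepsilon>0$,
$$\sup_{x\in E_{m,\lambda}}\operatorname{dist}(x,\mathrm{Cut}^\lambda)\to0,\qquad \sup_{x\in \mathrm{Cut}^{\lambda+\varepsilon}}\operatorname{dist}(x,E_{m,\lambda})\to0 .$$
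To my knowledge this is the best convergence result for these sets.

On the topological side, [GOV2, Proposition 3.2] treats real-analytic surfaces. For small $\lambda$, one component of $\mathrm{Cut}^\lambda$ has the homotopy type of $\mathrm{Cut}$, and any other components are contractible. The Euclidean models are the planar elastic-plastic torsion problem [CF, CRiv] and the $\lambda$-medial axis [CL, LW].

The cut time $\tau$ is Lipschitz, by Itoh and Tanaka [IT]; see also Li and Nirenberg [LN]. Castelpietra and Rifford [CR] proved that the *conjugate* time is locally semiconcave. Figalli, Rifford and Villani [FRV] proved semiconvexity of injectivity domains on surfaces, under a convexity assumption on the tangent focal locus. Convexity of injectivity domains has been obtained under the Ma–Trudinger–Wang curvature condition; see [FGR] and the preprint [O].

### New results

Fix $k\in\mathbb R$ with $\mathrm{Ric}\ge(n-1)k\,g$. Let $s_k$ solve $s_k''+ks_k=0$ with $s_k(0)=0$ and $s_k'(0)=1$, and put
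$$q(r)=s_k(r)^{1-n}\int_0^r s_k(t)^{n-1}\,dt=\frac rn+O(r^3).$$
For large $m$, let $R_m$ be the small positive solution of $q(R_m)=2/m$. Then
$$R_m=\frac{2n}{m}+O(m^{-3}),\qquad\text{and}\qquad R_m=\frac{2n}m\ \text{ if }k=0 .$$

There are positive constants $m_0,\lambda_0,C$, independent of $m$ and $\lambda$, such that the following three theorems hold for all $m\ge m_0$.

**Theorem 1 (optimal rate).** There is a function $\rho_m$ on $\mathbb S$ with $0<\tau-\rho_m\le R_m$ such that
$$E_m=\{\gamma_\theta(t):\theta\in\mathbb S,\ \rho_m(\theta)<t\le\tau(\theta)\}.$$
In particular,
$$d_H(E_m,\mathrm{Cut})\le R_m .$$
Equality holds on the round sphere of curvature $k>0$. On every manifold, $\max_{\mathbb S}(\tau-\rho_m)\ge 2/(m+C)$.

**Theorem 2 (the $\lambda$-sets).**

(a) Put $\delta_m=C/\sqrt m$. For every $\lambda>\delta_m$,
$$E_{m,\lambda}\subset\mathcal N_{\lambda\delta_m}\big(\mathrm{Cut}^{\lambda-\delta_m}\big),\qquad \mathrm{Cut}^{\lambda}\subset\mathcal N_{\lambda\delta_m}\big(E_{m,\lambda-\delta_m}\big).$$

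(b) For $0<\lambda\le\lambda_0$ there is no loss in $\lambda$:
$$d_H(E_{m,\lambda},\mathrm{Cut}^\lambda)\le C\Big(\frac{\lambda}{\sqrt m}+\frac1m\Big).$$
Moreover,
$$d_H(E_{m,\lambda},\mathrm{Cut})\le\max\{R_m,\,C\lambda^2\},\qquad d_H(\mathrm{Cut}^\lambda,\mathrm{Cut})\le C\lambda^2 .$$

(c) For $0<\lambda\le\lambda_0$, the set $E_{m,\lambda}$ is a smooth compact domain whose complement is diffeomorphic to an open ball. Both $E_{m,\lambda}$ and $\mathrm{Cut}$ are deformation retracts of $\overline{E_m}$. The inclusion $\mathrm{Cut}^\lambda\hookrightarrow\mathrm{Cut}$ is a homotopy equivalence.

Some restriction on $\lambda$ is necessary in (b) and (c). For $\lambda=\max d$, the set $\mathrm{Cut}^\lambda$ contains the points farthest from $b$, while $E_{m,\lambda}$ is empty because $u_m<d$ on $E_m$. I do not claim that the exponents in Theorem 2 are optimal.

**Theorem 3 (the free boundary).** The function $\rho_m$ is $C^\infty$, so $\partial E_m$ is a smoothly embedded sphere. Uniformly in $m$,
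$$|\nabla\rho_m|\le C,\qquad D^2\rho_m\le C\,g_{\mathbb S}.$$

Since $\rho_m\to\tau$ uniformly, Theorem 3 strengthens the Itoh–Tanaka theorem for the cut locus of a point. No assumption on curvature, dimension or conjugate points is needed.

**Corollary 4.** The cut time $\tau$ is semiconcave on $\mathbb S$. In other words, the injectivity domain $\{t\theta:0\le t<\tau(\theta)\}$ is semiconvex.

### Method

The function $1-|\nabla u_m|^2$ is superharmonic enough to absorb any smooth function of $(x,\nabla u_m)$. Inequalities satisfied by $\nabla d$ therefore pass to $\nabla u_m$ (Section 4). Although $d$ is singular, the graph of $\nabla d$ lies in a smooth submanifold of $TM$. This supplies inequalities that are uniform up to the cut locus (Section 5).

Several classical ideas are used. Section 4 is a Bernstein-type argument that extends the Hessian estimate of [GOV1]. Section 5 uses Calabi's upper barriers for the distance. Section 7 is inspired by Krylov's approach to boundary estimates for degenerate Hessian equations; see [ITW]. Section 8 uses a Brøndsted–Rockafellar penalization. The use of a gradient flow in Section 9 follows [CL].

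## 2. Conventions and quoted results

Constants $C,c>0$ depend only on $(M,g,b)$ and the fixed number $k$, and may change from line to line. We increase $m_0$ finitely many times. We abbreviate
$$u=u_m,\quad E=E_m,\quad R=R_m,\quad \mu=m/2,\quad w=d-u\ge0,\quad P=1-|\nabla u|^2 .$$
Put $\mathcal I=\{t\theta:0\le t<\tau(\theta)\}$ and $r_0=\frac14\min\tau$.

We use standard facts on the cut locus and comparison geometry [S]. We also use that $d$ is locally semiconcave away from $b$. Hence $F$ is upper semicontinuous. It vanishes outside $\mathrm{Cut}$.

Two further published results are needed.

**(A)** [GOV1, Theorem 1.3 (T1), (T2) and Proposition 1.7.] For large $m$, we have $u\in C^{1,1}_{\rm loc}(M\setminus\{b\})$. The set $E$ is open, equals $\{w>0\}$, contains $\mathrm{Cut}$, and has $b\notin\overline E$. The function $u$ also minimizes the same functional under the single constraint $u\le d$.

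It follows that $\Delta u\ge-\mu$ weakly on $M$, and that $u$ is smooth with $\Delta u=-\mu$ in $E$. Near $\partial E$ the function $d$ is smooth. On $\partial E$ we have $\nabla u=\nabla d$ and $P=0$.

**(B)** (Caffarelli [C]; Kinderlehrer and Nirenberg [KN].) Let $w\ge0$ be $C^{1,1}$ near $x_0\in\partial\{w>0\}$. Suppose $\Delta w=f$ in $\{w>0\}$, where the metric and $f$ are smooth near $x_0$ and $f(x_0)>0$. Suppose $\{w=0\}$ has positive lower Lebesgue density at $x_0$. Then near $x_0$ the set $\partial\{w>0\}$ is a $C^\infty$ hypersurface, and $w$ is $C^\infty$ up to it from the side $\{w>0\}$.

## 3. The optimal rate

Here we prove Theorem 1 except for its last sentence, which is proved in Section 7.

Put $H_k=(n-1)s_k'/s_k$, defined for $r>0$, and for $r<\pi/\sqrt k$ if $k>0$. This function is strictly decreasing, so
$$H_k(r)\int_0^rs_k^{n-1}<\int_0^rH_ks_k^{n-1}=s_k(r)^{n-1}.$$
Thus $q'=1-H_kq>0$.

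Define $h\in C^{1,1}$ by $h'=\mu q$ on $[0,R]$ and $h(r)=r$ for $r\ge R$. Then $0\le h'\le1$, $h(r)\ge r$ and $h(0)\le R$. For $r<R$ we have $h''+H_kh'=\mu$. For $r>R$ we have
$$h''+H_kh'\le H_k(R)<1/q(R)=\mu.$$

For $y\in M$, set
$$\phi_y=d(y)-h(\operatorname{dist}(y,\cdot)).$$
The triangle inequality gives $\phi_y\le d$. The Laplacian comparison theorem gives $\Delta\phi_y\ge-\mu$ weakly on $M$.

Let $\chi=(\phi_y-u)^+$. Since $u+\chi\le d$, minimality of $u$ yields
$$\int\langle\nabla u,\nabla\chi\rangle\ge\mu\int\chi\ge\int\langle\nabla\phi_y,\nabla\chi\rangle .$$
Hence $\nabla\chi=0$. As $\chi(b)=0$, we obtain
$$\phi_y\le u\le d\qquad\text{for every }y\in M. \tag{1}$$
Evaluating at $y$ gives $w\le R$ on $M$.

Now take $y=\gamma_\theta(\tau(\theta))$. For $0\le t\le\tau(\theta)-R$ we have $\phi_y(\gamma_\theta(t))=t$, so $w(\gamma_\theta(t))=0$.

Because $|\nabla u|\le1$, the function $t\mapsto w(\gamma_\theta(t))$ is nondecreasing on $[0,\tau(\theta)]$. By (A), it is positive at $\tau(\theta)$. Let $\rho(\theta)=\rho_m(\theta)$ be its last zero. Then $\tau-R\le\rho<\tau$, and $E$ has the stated form.

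On the round sphere, let $y$ be the antipode of $b$. Then $\phi_y=d$ outside $B_R(y)$, so $u=\phi_y$ there. In $B_R(y)$ the function $u-\phi_y$ is subharmonic, so it is nonpositive. By (1), $u=\phi_y$. Hence $E=B_R(y)$, which gives equality. ∎

From now on we assume $R\le r_0$. Then
$$d\ge3r_0\quad\text{and}\quad 2r_0\le u\le\operatorname{diam}M\qquad\text{on }\overline E. \tag{2}$$
In particular, $cP\le F_m\le CP$ on $\overline E$.

## 4. A maximum principle on the tangent bundle

Embed $M$ isometrically in some $\mathbb R^N$. Points and tangent vectors are then elements of $\mathbb R^N$, and $|x-y|$ is comparable to $\operatorname{dist}(x,y)$. For functions on $M$, the symbols $\nabla$, $D^2$ and $\Delta$ keep their intrinsic meaning.

For a smooth function $G(x,\xi,e)$ on $(\mathbb R^N)^3$, let $\|G\|$ be the supremum of its derivatives of order at most $2$ on the compact set
$$\{x\in M,\ \ \xi,e\in T_xM,\ \ |\xi|\le1,\ |e|\le1\}.$$

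In $E$ we have $|D^2u|\ge\mu/\sqrt n$. For large $m$, Bochner's formula therefore gives
$$-\Delta P=2|D^2u|^2+2\,\mathrm{Ric}(\nabla u,\nabla u)\ge1+|D^2u|^2\qquad\text{in }E. \tag{3}$$

Since $\Delta u$ is constant and $|\nabla u|\le1$, the Ricci identities give the following bounds in $E$ for the connection Laplacian:
$$|\Delta\nabla u|\le C,\qquad |\Delta D^2u|\le C(1+|D^2u|). \tag{4}$$
It follows that $\nabla u$, viewed as an $\mathbb R^N$-valued function, has differential and Laplacian bounded by $C(1+|D^2u|)$.

**Lemma 5.** Let $\kappa\in\{0,1\}$. If $\kappa=1$, assume $u|_E\in C^2(\overline E)$. Suppose that
$$\kappa\,D^2u(e,e)\le G(x,\nabla u(x),e)$$
for all $x\in\partial E$ and all $e\in T_xM$ with $|e|\le1$. Then, for all $x\in\overline E$ and $|e|\le1$,
$$\kappa\,D^2u(e,e)\le G(x,\nabla u(x),e)+C(1+\|G\|)\,P(x).$$

*Proof.* For $A>0$, consider
$$\Psi(x,e)=\kappa D^2u(e,e)-G(x,\nabla u,e)-AP$$
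on the compact set $\{x\in\overline E,\ |e|\le1\}$. Suppose its maximum is positive. It is then attained at some $(x_1,e_1)$ with $x_1\in E$.

Extend $e_1$ to a local vector field $e(x)$ by parallel transport along geodesics from $x_1$. Then $|e(x)|=|e_1|$. The covariant derivative and the connection Laplacian of $e$ vanish at $x_1$. By (4) and the chain rule, at $x_1$,
$$\big|\Delta[D^2u(e,e)]\big|\le C(1+|D^2u|),\qquad \big|\Delta[G(x,\nabla u,e)]\big|\le C\|G\|(1+|D^2u|^2).$$
Together with (3), this gives
$$\Delta[\Psi(x,e(x))]\ge\big(A-C(1+\|G\|)\big)(1+|D^2u|^2)\qquad\text{at }x_1.$$
For $A>C(1+\|G\|)$, this contradicts maximality. ∎

## 5. Inequalities that are uniform up to the cut locus

For $v\in T_bM\setminus\{0\}$, let $X(v)=\exp_bv$. Let $Y(v)$ be the unit tangent vector at $t=1$ of the geodesic $t\mapsto\exp_b(tv)$. For $v\in\mathcal I\setminus\{0\}$, we have $Y(v)=\nabla d(X(v))$. Put
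$$K=\{v\in\overline{\mathcal I}:|v|\ge r_0\}.$$

### A smooth left inverse

The map $v\mapsto(X(v),|v|Y(v))$ is a restriction of the time-one geodesic flow, so it is an injective immersion. By the Gauss lemma, the differential of $v\mapsto|v|$ is $\langle Y,DX\,\cdot\rangle$. Hence $(X,Y)$ is also an immersion. It is injective on $K$, because $|v|=d(X(v))$ there.

So $(X,Y)$ embeds a neighbourhood of the compact set $K$. Extending its inverse, we obtain a smooth, compactly supported map $V:\mathbb R^N\times\mathbb R^N\to T_bM$ with
$$V(X(v),Y(v))=v\qquad\text{for }v\in K. \tag{5}$$
This map does not depend on $m$. Writing $X^{-1}$ for the inverse of $X|_{\mathcal I}$, we have $V(x,\nabla u(x))=X^{-1}(x)$ on $\partial E$.

### Smooth upper barriers

Define
$$\Phi(x,v)=\tfrac12|v|+\operatorname{dist}(X(v/2),x).$$
Then $\Phi(x,v)\ge d(x)$ always, with equality when $v\in K$ and $x=X(v)$.

The midpoint of a minimizing geodesic is not a cut point of either endpoint. Thus $\Phi$ is smooth near the compact set $\{(X(v),v):v\in K\}$. On this set,
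$$\nabla_x\Phi=Y(v),\qquad D_v\Phi=0 . \tag{6}$$
The second identity holds because $v$ minimizes $\Phi(X(v),\cdot)$.

Taylor's formula for $\Phi(\cdot,v)$ gives constants $C_0,C_1$ such that, for $x\notin\mathrm{Cut}$ with $d(x)\ge r_0$ and all $y\in M$,
$$D^2d(x)\le(C_0-1)g,\qquad d(y)\le d(x)+\langle\nabla d(x),y-x\rangle+C_1|y-x|^2 . \tag{7}$$

Choose $a_0>0$ such that $|DX(v)a|\le1$ whenever $v\in K$ and $|a|\le a_0$. Given $v_0\in\mathcal I$ with $|v_0|\ge2r_0$, and $a\in T_bM$ with $|a|\le a_0$, put
$$z(s)=X(v_0+sa),\qquad \zeta(s)=Y(v_0+sa),\qquad \ell(s)=|v_0+sa|,\qquad z_0=z(0).$$
Dots denote ordinary derivatives at $s=0$. The first and second derivatives are bounded independently of $v_0$ and $a$, and $|\dot z|\le1$.

**Lemma 6.** Let $v\in\mathcal I\cap K$, $x=X(v)$, and $e\in T_xM$ with $|e|\le1$. Then
$$\big|\langle\nabla d(x),\dot z\rangle-\dot\ell-\langle\dot\zeta,x-z_0\rangle\big|\le C|v-v_0|^2 \tag{8}$$
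and
$$D^2d(e,e)+\langle\nabla d(x),\ddot z\rangle\le\ddot\ell+\langle\ddot\zeta,x-z_0\rangle+2\langle\dot\zeta,e-\dot z\rangle+C\big(|v-v_0|^2+|e-\dot z|^2\big). \tag{9}$$
The constant $C$ is independent of $v_0,a,v,e$.

*Proof.* Let $\pi$ be the nearest-point projection onto $M$. For $\eta\in\mathbb R^N$ with $|\eta|\le2$, put
$$y(s)=\pi\big(z(s)+X(v)-z_0+s\eta\big),\qquad L(s,v,\eta)=\Phi(y(s),v+sa).$$
By compactness, there is $\varepsilon_0>0$ such that $L$ is smooth for $|s|\le\varepsilon_0$ and all $v\in T_bM$ with $|v-v_0|\le\varepsilon_0$. Both $\varepsilon_0$ and the bounds on the derivatives of $L$ up to order $4$ can be taken independent of $v_0$ and $a$.

Consider
$$Q(s,v,\eta)=L(s,v,\eta)-\ell(s)-\langle\zeta(s),X(v)-z_0+s\eta\rangle .$$
For $s$ near $0$ we have $v_0+sa\in K$. Also, $D\pi(z(s))$ is the orthogonal projection onto $T_{z(s)}M$. So (6) shows that $Q$ and $D_{(v,\eta)}Q$ vanish at $(s,v_0,0)$ for all $s$ near $0$.

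Differentiate these identities in $s$, and apply Taylor's formula in $(v,\eta)$. This gives
$$|\partial_s^jQ(0,v,\eta)|\le C\big(|v-v_0|^2+|\eta|^2\big),\qquad j=1,2. \tag{10}$$

Now let $v\in\mathcal I\cap K$ with $|v-v_0|\le\varepsilon_0$. Then $d$ is smooth near $x=y(0)$. Moreover $d(y(s))\le L(s,v,\eta)$, with equality at $s=0$. Hence, at $s=0$,
$$(d\circ y)'=\partial_sL,\qquad (d\circ y)''\le\partial_s^2L .$$
The equality, with $\eta=0$ and (10), is (8).

For (9), take $\eta=e-\dot z$. Then
$$y(s)=\pi\big(x+se+\tfrac12s^2\ddot z+O(s^3)\big).$$
The vector $D^2\pi(x)(e,e)$ is normal to $M$. So $y$ has velocity $e$ at $s=0$, and its covariant acceleration is the tangential part of $\ddot z$. Thus $(d\circ y)''(0)$ is the left side of (9), and (10) gives (9).

If $|v-v_0|>\varepsilon_0$, both inequalities hold after enlarging $C$. Indeed, $D^2d(e,e)$ is bounded above by (7), and all other terms are bounded. ∎

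Let $W=w\circ X$ on $\mathcal I\setminus\{0\}$, and let $W_r$ be its radial derivative. Since $|\nabla d|=1$,
$$2W_r=2-2\langle\nabla u,\nabla d\rangle=|\nabla u-\nabla d|^2+P, \tag{11}$$
where the right side is evaluated at $X(v)$. In particular, $W_r>0$ wherever $W>0$.

**Proposition 7.**

(i) $|DW|\le CW_r$ on $\mathcal I\setminus\{0\}$.

(ii) Suppose $u|_E\in C^2(\overline E)$ and $D^2u\le D^2d$ on $\partial E$. Then the Euclidean Hessian of $W$ satisfies $D^2W\ge-CW_r\,\mathrm{Id}$ on $\{W>0\}$.

*Proof.* Where $W=0$, we have $DW=0$. So fix $v_0$ with $W(v_0)>0$, and fix $|a|\le a_0$. By (2), $|v_0|\ge3r_0$. Define
$$G_\pm=C|V(x,\xi)-v_0|^2\pm\big(\langle\xi,\dot z\rangle-\dot\ell-\langle\dot\zeta,x-z_0\rangle\big),$$
$$G=\ddot\ell-\langle\xi,\ddot z\rangle+\langle\ddot\zeta,x-z_0\rangle+2\langle\dot\zeta,e-\dot z\rangle+C\big(|V(x,\xi)-v_0|^2+|e-\dot z|^2\big),$$
with $C$ from Lemma 6. Their norms are uniformly bounded.

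By (5) and (8), $G_\pm$ satisfy the hypothesis of Lemma 5 with $\kappa=0$. Under the assumptions of (ii), (5) and (9) show that $G$ satisfies it with $\kappa=1$.

Evaluate the conclusions of Lemma 5 at $x=z_0$ and $e=\dot z$. Since $v_0=V(z_0,\nabla d(z_0))$, identity (11) gives
$$|V(z_0,\nabla u(z_0))-v_0|^2+P(z_0)\le CW_r(v_0).$$
We obtain, respectively,
$$|\langle\nabla u,\dot z\rangle-\dot\ell|\le CW_r(v_0),\qquad D^2u(\dot z,\dot z)+\langle\nabla u,\ddot z\rangle-\ddot\ell\le CW_r(v_0).$$
Since $W(v_0+sa)=\ell(s)-u(z(s))$, these say that
$$|DW(v_0)a|\le CW_r(v_0),\qquad -D^2W(v_0)(a,a)\le CW_r(v_0).$$
As $a$ was arbitrary with $|a|\le a_0$, the proposition follows. ∎

## 6. The free boundary: proof of Theorem 3

**Step 1: the Lipschitz bound.** Let $\theta(s)$ be a unit-speed great circle in $\mathbb S$. By Proposition 7(i), there is a constant $\Lambda$, independent of $m$, with the following property. The function $W$ is nondecreasing along $s\mapsto(t+\Lambda s)\theta(s)$ and nonincreasing along $s\mapsto(t-\Lambda s)\theta(s)$, as long as these curves stay in $\mathcal I\setminus\{0\}$.

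Put $t_0=\rho(\theta(0))$. The point $t_0\theta(0)$ lies in the open set $\mathcal I\setminus\{0\}$. So, for all small $s,\varepsilon>0$,
$$W\big((t_0-\Lambda s)\theta(s)\big)=0,\qquad W\big((t_0+\varepsilon+\Lambda s)\theta(s)\big)>0 .$$
Hence $|\rho(\theta(s))-t_0|\le\Lambda s$ for small $s>0$. This holds at every point and in every direction, so $\rho$ is $\Lambda$-Lipschitz.

In particular, $\partial E=\{\gamma_\theta(\rho(\theta)):\theta\in\mathbb S\}$. The set $M\setminus E$ is the closure of its interior, and has positive lower density at every point of $\partial E$.

**Step 2: nondegeneracy.** Put $f=\mu+\Delta d$. Near $\partial E$, this function is smooth and $\Delta w=f\mathbf 1_E$ almost everywhere.

In the interior of $M\setminus E$, away from $b$, we have $\Delta d=\Delta u\ge-\mu$. So $f\ge0$ on $M\setminus(E\cup\{b\})$. We claim that $f>0$ on $\partial E$.

Suppose $f(x_0)=0$ at $x_0=\gamma_\theta(t_0)\in\partial E$. The Riccati equation gives, for large $m$,
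$$\langle\nabla f,\nabla d\rangle(x_0)=-|D^2d|^2-\mathrm{Ric}(\nabla d,\nabla d)\le-\mu^2/n+C<0 .$$
Near $x_0$, the set $\{f<0\}$ is therefore a smooth domain contained in $E$. The vector $\nabla d(x_0)$ points strictly into it.

In this domain $P$ is positive and superharmonic, and $P(x_0)=0$. Hopf's lemma gives $P(\gamma_\theta(t_0+t))\ge c't$ for small $t>0$, where $c'>0$ may depend on $m$. By (11),
$$w(\gamma_\theta(t_0+t))\ge c't^2/4 .$$

On the other hand, $w\ge0$, $w(x_0)=0$, and $|\Delta w|\le|f|=O(r)$ on $B_{2r}(x_0)$. The Harnack inequality with right-hand side gives $\sup_{B_r(x_0)}w=O(r^3)$. This contradiction proves the claim.

**Step 3: smoothness.** By Steps 1 and 2, result (B) applies at every point of $\partial E$. So $\partial E$ is smooth and $u|_E\in C^\infty(\overline E)$. A smooth hypersurface that is a Lipschitz radial graph is transverse to the radial direction. Hence $\rho\in C^\infty(\mathbb S)$.

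From now on, derivatives on $\partial E$ are taken from inside $E$. Let $\nu$ be the unit normal pointing into $E$. Since $\nabla w=0$ and $\Delta w=f$ on $\partial E$,
$$D^2u=D^2d-f\,\nu\otimes\nu,\qquad f>0,\qquad\langle\nu,\nabla d\rangle>0\qquad\text{on }\partial E. \tag{12}$$

**Step 4: semiconcavity.** By (12), Proposition 7(ii) applies. Let $0<\varepsilon<\min_{\mathrm{Cut}}w$. Since $W_r>0$ on $\{W>0\}$, the level set $\{W=\varepsilon\}$ is the radial graph of a smooth function $\rho^\varepsilon$. As $\varepsilon\to0$, we have $\rho^\varepsilon\to\rho$ pointwise.

Along a unit-speed great circle, put $r(s)=\rho^\varepsilon(\theta(s))$ and $v=r\theta$. Differentiating $W(v(s))=\varepsilon$ once and using Proposition 7(i) gives $|r'|\le C$. Differentiating twice and using both parts of Proposition 7 gives
$$r''W_r=-D^2W(v',v')-DW\cdot(2r'\theta'-r\theta)\le CW_r .$$
So $r''\le C$. Letting $\varepsilon\to0$ shows that $\rho(\theta(s))-Cs^2/2$ is concave. This proves Theorem 3. Letting $m\to\infty$ then proves Corollary 4. ∎

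## 7. Strict concavity along the gradient

The next estimate is the key to Theorem 2(b) and (c). Its essential feature is the negative constant, which does not depend on $m$.

**Proposition 8.** For $x\in\overline E$ and $e\in T_xM$ with $|e|\le1$,
$$D^2u(e,e)\le C_0|e-\nabla u|^2-c+CP .$$
In particular, on $\overline E$,
$$D^2u\le Cg,\qquad D^2u(\nabla u,\nabla u)\le-c+CP. \tag{13}$$

*Proof.* By Lemma 5 with $\kappa=1$, it suffices to prove
$$D^2u(e,e)\le C_0|e-\xi_0|^2-c \tag{14}$$
at every $x_0=X(v_0)\in\partial E$, where $v_0\in\mathcal I$ and $\xi_0=\nabla d(x_0)$.

Put $\sigma(v)=|v|-\rho(v/|v|)$. By Theorem 3, $|D\sigma|\le C$ and $D^2\sigma\ge-C\,\mathrm{Id}$ on $\{|v|\ge r_0\}$. Therefore
$$D\sigma(v_0)(v-v_0)\le C|v-v_0|^2\qquad\text{whenever }\sigma(v)=0 .$$
For $|v-v_0|\le r_0$ this follows from Taylor's formula. Otherwise it follows from the bound on $D\sigma$.

Define $\beta(x,\xi)=D\sigma(v_0)\big(V(x,\xi)-v_0\big)$. Lemma 5 with $\kappa=0$ gives
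$$\beta(x,\nabla u(x))\le C|V(x,\nabla u(x))-v_0|^2+CP(x)\qquad\text{on }\overline E. \tag{15}$$
Both sides vanish at $x_0$.

Let $A,B\in T_{x_0}M$ be the horizontal and vertical gradients of $\beta|_{TM}$ at $(x_0,\xi_0)$. Then $|A|,|B|\le C$. For any vector field $Z$ with $Z(x_0)=\xi_0$, the derivative of $\beta(x,Z(x))$ at $x_0$ in a direction $\eta$ is
$$\langle A,\eta\rangle+\langle B,\nabla_\eta Z\rangle .$$

At $x_0$, write
$$H=D^2d,\qquad \bar H=C_0g-H,\qquad\hat\nu=\frac{\nu}{\langle\nu,\xi_0\rangle},\qquad\omega=f\,\langle\nu,\xi_0\rangle^2>0 .$$
Then $H\xi_0=0$, and $\bar H\ge g$ by (7). By (12), $D^2u=H-\omega\,\hat\nu\otimes\hat\nu$.

First take $Z=\nabla d$. By (5), the function $\beta(x,\nabla d(x))$ has the same gradient at $x_0$ as $\sigma\circ X^{-1}$. That gradient is normal to $\partial E$ and has inner product $1$ with $\xi_0$. Hence
$$A+HB=\hat\nu . \tag{16}$$

Next take $Z=\nabla u$, and differentiate (15) at $x_0$ in the inward direction $\xi_0$. By (16), the derivative of the left side is $1-\omega\langle B,\hat\nu\rangle$. The squared term has derivative zero. The derivative of $P$ is $-2D^2u(\xi_0,\xi_0)=2\omega$. Dividing by $\omega$ and using (16) again,
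$$\frac1\omega\le C+\langle B,\hat\nu\rangle=C+\langle A,B\rangle+C_0|B|^2-\bar H(B,B).$$
Therefore
$$\frac1\omega+\bar H(B,B)\le C . \tag{17}$$
Both terms on the left are nonnegative. So $\omega\ge c$ and $\bar H(B,B)\le C$.

Finally, let $\eta=e-\xi_0$ and $t=\langle\hat\nu,\eta\rangle$. By (16),
$$t=\langle A+C_0B,\eta\rangle-\bar H(B,\eta).$$
The Cauchy–Schwarz inequality for $\bar H$, together with (17) and $\bar H\ge g$, gives $t^2\le C\bar H(\eta,\eta)$. Since $H(e,e)=H(\eta,\eta)$,
$$C_0|\eta|^2-D^2u(e,e)=\bar H(\eta,\eta)+\omega(1+t)^2\ge c\big(t^2+(1+t)^2\big)\ge c/2 .$$
This is (14). ∎

**End of the proof of Theorem 1.** From $D^2u\le Cg$ and $\Delta u=-\mu$, we get $D^2u\ge-(\mu+C)g$ in $E$.

A maximum point of $u$ has $\nabla u=0$, so it lies in $E$. Write it as $\gamma_\theta(t_1)$ with $\rho(\theta)<t_1\le\tau(\theta)$. On $[\rho(\theta),t_1]$, the derivative of $u\circ\gamma_\theta$ goes from $1$ to $0$. Hence $t_1-\rho(\theta)\ge1/(\mu+C)$. ∎

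## 8. Comparing $F_m$ and $F$

**Lemma 9.** For $x\in E$ and $y\in M$,
$$d(y)\le u(x)+\langle\nabla u(x),y-x\rangle+C_1|y-x|^2+\frac CmP(x).$$
In particular, $w\le CP/m$ in $E$.

*Proof.* Fix $y$, and put
$$\psi(x)=u(x)+\langle\nabla u(x),y-x\rangle+C_1|y-x|^2.$$
By (7), $\psi\ge d(y)$ on $\partial E$.

Since $\psi$ is affine in $\nabla u$, (4) gives $|\Delta\psi|\le C(1+|D^2u|)$ in $E$. By (3) and $|D^2u|\ge\mu/\sqrt n$, we have $-\Delta P\ge cm(1+|D^2u|)$. So $\psi+CP/m$ is superharmonic in $E$ for a suitable $C$. The minimum principle gives the first claim. Taking $y=x$ gives the second. ∎

**Proposition 10.** Let $\delta_m=C/\sqrt m$ with $C$ large enough, and let $\lambda>\delta_m$.

(i) For every $x\in E_{m,\lambda}$, there is $y$ with $\operatorname{dist}(x,y)\le\lambda\delta_m$ and $F(y)\ge\lambda^2-\lambda\delta_m$.

(ii) For every $x\in\mathrm{Cut}^\lambda$, there is $y$ with $\operatorname{dist}(x,y)\le\lambda\delta_m$ and $F_m(y)\ge\lambda^2-\lambda\delta_m$.

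*Proof.* We may assume $\lambda\le\operatorname{diam}M$, since otherwise both sets are empty. The points $y$ found below lie within $C/\sqrt m$ of $E$, so they differ from $b$ for large $m$.

(i) Put $\alpha=F_m(x)/\lambda^2\ge1$. Let $y$ maximize
$$d(y)-\langle\nabla u(x),y-x\rangle-(C_1+\alpha)|y-x|^2$$
over $M$, and put $r=\operatorname{dist}(x,y)$. The maximum is at least $d(x)\ge u(x)$. So Lemma 9 and (2) give
$$\alpha|y-x|^2\le CP(x)/m\le C\alpha\lambda^2/m.$$
Hence $r\le C\lambda/\sqrt m$.

Taking directional derivatives at the maximum gives $|\nabla d|(y)\le|\nabla u(x)|+C\alpha r$. Both gradient norms lie in $[0,1]$, so
$$1-|\nabla d|^2(y)\ge P(x)-C\alpha r.$$
Also $d(y)^2\ge u(x)^2-Cr$. Therefore
$$F(y)\ge F_m(x)-C\alpha r=\alpha(\lambda^2-Cr)\ge\lambda^2-\lambda\delta_m,$$
provided the constant in $\delta_m$ is large enough.

(ii) If $F_m(x)\ge\lambda^2$, take $y=x$. Otherwise Lemma 9 and (2) give $w(x)\le C\lambda^2/m$.

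Put $p=|\nabla d|(x)$. By semiconcavity of $d$ away from $b$, there is a constant $C_2$ such that
$$d(y)\le d(x)+p\operatorname{dist}(x,y)+C_2\operatorname{dist}(x,y)^2\qquad\text{for all }y\in M.$$
Let $y$ maximize
$$u(y)-p\operatorname{dist}(x,y)-(C_2+1)\operatorname{dist}(x,y)^2,$$
and put $r=\operatorname{dist}(x,y)$. The maximum is at least $u(x)$ and at most $d(x)-r^2$. Hence
$$r^2\le w(x)\le C\lambda^2/m,\qquad u(y)\ge u(x)=d(x)-w(x).$$
Maximality also gives $|\nabla u(y)|\le p+Cr$. Therefore
$$F_m(y)\ge F(x)-C(r+w(x))\ge\lambda^2-C\lambda/\sqrt m. \qquad ∎$$

Since $\lambda^2-\lambda\delta_m\ge(\lambda-\delta_m)^2$, this proves Theorem 2(a).

## 9. Proof of Theorem 2(b) and (c)

### The gradient flow of $u_m$

The function $F_m=u^2P$ is smooth on $\overline E$, positive in $E$, and zero on $\partial E$. By (13),
$$\langle\nabla F_m,\nabla u\rangle=2uP|\nabla u|^2-2u^2D^2u(\nabla u,\nabla u)\ge2u^2(c-CP).$$
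By (2), there are therefore $\lambda_0,c_1>0$, independent of $m$, such that
$$\langle\nabla F_m,\nabla u\rangle\ge c_1\qquad\text{on }\overline E\cap\{F_m\le\lambda_0^2\}. \tag{18}$$

Let $\varphi^m_t$ be the forward flow of the locally Lipschitz field $\nabla u_m$. It has speed at most $1$. It is radially outward on $\{0<d\le3r_0\}$, so it preserves the compact set $\Omega=\{d\ge2r_0\}$.

By (18), a trajectory starting in $E_m$ cannot reach $\partial E_m$, and
$$F_m(\varphi^m_t(x))\ge\min\{F_m(x)+c_1t,\ \lambda_0^2\}\qquad\text{for }x\in E_m,\ t\ge0. \tag{19}$$

### The limit flow

On $\{d>r_0\}$, the function $u_m$ is $C^{1,1}$. By (7) and (13), it satisfies $D^2u_m\le Cg$ almost everywhere there. So it is semiconcave there, uniformly in $m$.

By the first variation formula, the distance between two nearby trajectories in $\Omega$ grows at most by a factor $e^{Ct}$. Put $T=\lambda_0^2/c_1$. The maps $\varphi^m$ are then equicontinuous on $[0,T]\times\Omega$. A subsequence converges uniformly to a continuous map $\varphi$. This map is $1$-Lipschitz in $t$, and $\varphi_0=\mathrm{id}$.

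Proposition 10 has two consequences.

* If $y_m\to y\ne b$, then $\limsup F_m(y_m)\le F(y)$. This follows from part (i) and the upper semicontinuity of $F$.
* For each $x\in\mathrm{Cut}$, there are $x_m\in E_m$ with $x_m\to x$ and $\liminf F_m(x_m)\ge F(x)$. If $F(x)>0$, use part (ii) with $\lambda^2=F(x)$. Otherwise take $x_m=x$.

Apply (19) to these points $x_m$ and pass to the limit along the subsequence. This gives
$$F(\varphi_t(x))\ge\min\{F(x)+c_1t,\ \lambda_0^2\}\qquad\text{for }x\in\mathrm{Cut},\ 0\le t\le T. \tag{20}$$

### Proof of (b)

Let $0<\lambda\le\lambda_0$. Both flows have speed at most $1$, so (19) and (20) give
$$
\begin{aligned}
\operatorname{dist}(x,E_{m,\lambda})&\le(\lambda^2-F_m(x))^+/c_1&&\text{for }x\in E_m,\\
\operatorname{dist}(x,\mathrm{Cut}^\lambda)&\le(\lambda^2-F(x))^+/c_1&&\text{for }x\in\mathrm{Cut}.
\end{aligned}\tag{21}
$$
We have $\mathrm{Cut}^\lambda\subset\mathrm{Cut}\subset E_m$. By Theorem 1, we also have $E_{m,\lambda}\subset E_m\subset\mathcal N_{R_m}(\mathrm{Cut})$. Hence
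$$d_H(E_{m,\lambda},\mathrm{Cut})\le\max\{R_m,\lambda^2/c_1\},\qquad d_H(\mathrm{Cut}^\lambda,\mathrm{Cut})\le\lambda^2/c_1 .$$

If $\lambda\le\delta_m$, these two bounds give $d_H(E_{m,\lambda},\mathrm{Cut}^\lambda)\le C/m$.

If $\lambda>\delta_m$, then $\lambda^2-\lambda\delta_m>0$. So the point $y$ in Proposition 10(i) lies in $\mathrm{Cut}$, and the point $y$ in Proposition 10(ii) lies in $E_m$. Applying (21) to these points gives
$$d_H(E_{m,\lambda},\mathrm{Cut}^\lambda)\le(1+1/c_1)\,\lambda\delta_m\le C\lambda/\sqrt m .$$
This proves (b).

### Proof of (c)

By (18), the flow of $\nabla u/\langle\nabla F_m,\nabla u\rangle$ gives a diffeomorphism
$$\partial E\times[0,\lambda^2]\longrightarrow\overline E\cap\{F_m\le\lambda^2\},$$
under which $F_m$ is the second coordinate. So $E_{m,\lambda}$ is obtained from $\overline E$ by removing a collar of its boundary. It is therefore a smooth compact domain, a deformation retract of $\overline E$, and ambient isotopic to $\overline E$.

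Its complement is thus diffeomorphic to
$$M\setminus\overline E=\exp_b\{t\theta:0\le t<\rho(\theta)\}.$$
This set is diffeomorphic to an open ball, because $\rho$ is smooth and $0<\rho<\tau$.

The standard deformation retraction of $M\setminus\{b\}$ onto $\mathrm{Cut}$ is
$$\gamma_\theta(t)\mapsto\gamma_\theta\big((1-s)t+s\tau(\theta)\big),\qquad 0\le s\le1.$$
It preserves $\overline E=\{\gamma_\theta(t):\rho(\theta)\le t\le\tau(\theta)\}$. So $\mathrm{Cut}$ is a deformation retract of $\overline E$.

Finally, $F$ vanishes outside $\mathrm{Cut}$. So (20) shows that each $\varphi_t$ maps $\mathrm{Cut}$ into itself and $\mathrm{Cut}^\lambda$ into itself, and that $\varphi_T(\mathrm{Cut})\subset\mathrm{Cut}^\lambda$. Hence $\varphi_T$ is a homotopy inverse of the inclusion $\mathrm{Cut}^\lambda\hookrightarrow\mathrm{Cut}$. ∎

## References

Statement numbers in [GOV1] and [GOV2] refer to the arXiv versions.

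[C] L. A. Caffarelli, *The regularity of free boundaries in higher dimensions*, Acta Math. 139 (1977), 155–184.

[CF] L. A. Caffarelli, A. Friedman, *The free boundary for elastic-plastic torsion problems*, Trans. Amer. Math. Soc. 252 (1979), 65–97.

[CRiv] L. A. Caffarelli, N. M. Rivière, *The smoothness of the elastic-plastic free boundary of a twisted bar*, Proc. Amer. Math. Soc. 63 (1977), 56–58.

[CR] M. Castelpietra, L. Rifford, *Regularity properties of the distance functions to conjugate and cut loci for viscosity solutions of Hamilton–Jacobi equations and applications in Riemannian geometry*, ESAIM Control Optim. Calc. Var. 16 (2010); arXiv:0812.4107.

[CL] F. Chazal, A. Lieutier, *The "λ-medial axis"*, Graphical Models 67 (2005), 304–331.

[FGR] A. Figalli, T. Gallouët, L. Rifford, *On the convexity of injectivity domains on nonfocal manifolds*, arXiv:1404.0141.

[FRV] A. Figalli, L. Rifford, C. Villani, *Tangent cut loci on surfaces*, Differential Geom. Appl. 29 (2011), 154–159.

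[GOV1] F. Générau, É. Oudet, B. Velichkov, *Cut locus on compact manifolds and uniform semiconcavity estimates for a variational inequality*, Arch. Ration. Mech. Anal. (2022), doi:10.1007/s00205-022-01821-0; arXiv:2006.07222.

[GOV2] F. Générau, É. Oudet, B. Velichkov, *Numerical computation of the cut locus via a variational approximation of the distance function*, ESAIM Math. Model. Numer. Anal. 56 (2022), 105–120; arXiv:2006.08240.

[IT] J. Itoh, M. Tanaka, *The Lipschitz continuity of the distance function to the cut locus*, Trans. Amer. Math. Soc. 353 (2001), 21–40.

[ITW] N. Ivochkina, N. Trudinger, X.-J. Wang, *The Dirichlet problem for degenerate Hessian equations*, Comm. Partial Differential Equations 29 (2004), 219–235.

[KN] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 4 (1977), 373–391.

[LN] Y. Y. Li, L. Nirenberg, *The distance function to the boundary, Finsler geometry, and the singular set of viscosity solutions of some Hamilton–Jacobi equations*, Comm. Pure Appl. Math. 58 (2005), 85–146.

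[LW] A. Lieutier, M. Wintraecken, *Hausdorff and Gromov–Hausdorff stable subsets of the medial axis*, arXiv:2303.04014.

[O] OpenAI, *Global Support and Convex Injectivity Domains under Weak MTW*, preprint (2026), github.com/openai/math.

[S] T. Sakai, *Riemannian Geometry*, Transl. Math. Monogr. 149, Amer. Math. Soc., 1996.
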